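\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv*}{Convention}
\numberwithin{equation}{section}

\newcommand{\sma}{\wedge}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ak}{A_1^{(k)}}
\newcommand{\Syn}{\mathrm{Syn}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}

\title{On the periodic $v_2$-self-maps of $Y/v_1^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $2$-local spectrum $A_1$ is the cofiber of a $v_1$-self-map $v$ of $Y$. We determine the minimal $v_2$-periodicity of the cofiber of $v^k$ within a factor of two for all large $k$, and exactly for asymptotically one third of the $k$ in each dyadic interval. We prove a similar result for $M(1,j)$, and a linear upper bound at every prime and every positive height.
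\end{abstract}

\maketitle

\begin{center}Keywords: stable homotopy, $v_2$-periodicity, James--Hopf maps\end{center}

\begin{conv*}
Spaces and spectra are localized at a prime $p$. The prime is $2$ whenever $Y$ or $M$ appears.
\end{conv*}

\section{Introduction}

A self-map of a finite spectrum is a \emph{$v_n$-self-map} if it induces an isomorphism in the Morava $K$-theory $K(n)$ and is nilpotent in the other Morava $K$-theories. For $n\geq1$, we say that it has \emph{periodicity} $m$ if its degree is $m|v_n|>0$. Every finite spectrum $X$ of type $n$ has such a map, by Hopkins and Smith \cite{HS}. We write $\per(X)$ for the least periodicity that occurs.

Let $M$ be the mod $2$ Moore spectrum. For $j$ divisible by $4$, let $M(1,j)$ be the cofiber of the $(j/4)$-th power of the Adams map. The spectrum $Y=M\sma C\eta$ has $v_1$-self-maps $v\colon\Sigma^2Y\to Y$ of periodicity $1$ \cite{DM}. Fix any one of them, and put
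\[\Ak=Y/v^k.\]
The spectra $A_1^{(1)}$ are the four models of $A_1$.

Behrens, Hill, Hopkins and Mahowald \cite{BHHM} proved that $\per(M(1,4))=32$. Bhattacharya, Egger and Mahowald \cite{BEM} proved that $\per(A_1)=32$. Since then, a $v_2$-self-map of periodicity $32$ has been found on $S/(8,v_1^8)$ \cite{BMQ}, and one of periodicity $1$ on the spectra of \cite{BE}. At the prime $3$, periodicity $9$ occurs on $S/(3,v_1^k)$ for $k\leq8$ \cite{BP,BS}. Each of these results concerns finitely many spectra. For infinite families, the closest earlier work is that of Oka \cite{Oka} on $S/(p,v_1^k)$ for $p\geq5$. His method doubles $k$ at the cost of taking a $p$-th power, so that with periodicity $p^r$ it reaches values of $k$ of the order of $2^r$.

This paper takes the question answered in \cite{BEM} for $k=1$ and studies it for the whole family $\Ak$.

\begin{main}\label{mainY}
Let $Q$ be the least power of $2$ with $Q\geq k$. Then $\per(\Ak)\geq Q$ for all $k$, and $\per(\Ak)\leq2Q$ for all sufficiently large $k$. For every $\epsilon>0$ and all sufficiently large $k$,
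\[\per(\Ak)=Q\qquad\text{if }\ k\leq(\tfrac23-\epsilon)Q.\]
\end{main}

For the family containing $M(1,4)$ there is a further obstruction, which doubles the answer in a range.

\begin{main}\label{mainM}
Let $\epsilon>0$, let $j$ be a sufficiently large multiple of $4$, and let $Q$ be the least power of $2$ with $Q\geq j$. If $j\leq(1-\epsilon)Q$, then $Q\leq\per(M(1,j))\leq2Q$. Moreover,
\[\per(M(1,j))=2Q\qquad\text{if }\ \tfrac34Q<j\leq(1-\epsilon)Q.\]
\end{main}

The upper bounds are refinements of the following general theorem.

\begin{main}\label{mainZ}
Let $p$ be any prime. Let $Z$ be a finite spectrum of type $n\geq1$, with a $v_n$-self-map $f$ of periodicity $i$. Suppose that $p^a$ annihilates the identity of $Z/f^k$ for all $k$. Then for every $\epsilon>0$ and every sufficiently large power $q$ of $p$, the spectrum $Z/f^k$ has a $v_{n+1}$-self-map of periodicity $q$ whenever
\[ik\leq\Big(\frac{p-1}{p^a}-\epsilon\Big)q.\]
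\end{main}

One can always take $p^a$ to be the square of the order of the identity of $Z$. Thus $\per(Z/f^k)=O(k)$ for every $Z$ and $f$. By Main Theorem~\ref{mainY}, this order of growth cannot be improved in general. In Oka's setting we obtain the following.

\begin{cor}\label{odd}
Let $p$ be odd and $\epsilon>0$. If $r$ is sufficiently large and $p^{r-1}+p^{r-2}\leq k\leq(1-\frac1p-\epsilon)p^r$, then $\per(S/(p,v_1^k))=p^r$.
\end{cor}

\begin{rem}
These results fall short of a formula for every $k$ in two ways. First, for $\frac23Q\leq k\leq Q$ we determine $\per(\Ak)$ only within a factor of two. Second, the meaning of ``sufficiently large'' depends on the nilpotence theorem, and we do not make it explicit. In particular we neither use nor reprove the equality $\per(A_1)=32$. That equality shows that the upper bound $2Q$ does fail for some small $k$.
\end{rem}

\begin{notn}
We write $\Ext^s(L)$ for $\Ext^s_{BP_*BP}(BP_*,L)$, and $I_{n+1}$ for the ideal $(p,v_1,\dots,v_n)$. The bottom cell of $M$ is $\iota\in\pi_0M$, and $\tilde\eta\in\pi_2M$ is a class that projects to $\eta$ on the top cell. Equalities of homotopy classes are sometimes written only up to a unit of $\mathbb Z_{(p)}$.
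\end{notn}

\subsection{Outline}
Section~\ref{sec:lower} proves the lower bounds, using the computations of Miller, Ravenel and Wilson \cite{MRW} and of Shimomura \cite{Shi}.

The upper bounds imitate the fact that $v_2^q$ is invariant modulo $(p,v_1^q)$ when $q$ is a power of $p$. In Section~\ref{sec:universal} we ask how far the $q$-th power of a class lifts in a filtered $E_2$-ring. The universal example is the James filtration of $\Omega S^{d+1}$, and the James--Hopf maps show that the obstruction is divisible by $p$ in a range proportional to $q$. The same fibrations play a central role in the proof of the nilpotence theorem \cite{DHS}. To reach the constants in Main Theorems~\ref{mainY} and~\ref{mainM}, we also use the maps from Mahowald's construction of $\eta_j$ \cite{Mah77}.

In Section~\ref{sec:map} we map the universal example to a generalized Moore spectrum. This uses Pstr\k{a}gowski's synthetic spectra \cite{Pst} and the Hopkins--Smith vanishing curve. Section~\ref{sec:exist} turns that map into the required self-maps.

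\subsection{Use of the periodicity theorem}
We use the following facts from \cite{HS} without further comment. A self-map of a finite spectrum that is nilpotent in every Morava $K$-theory is nilpotent. Two $v_n$-self-maps of a finite spectrum have a common power, and some power induces a power of $v_n$ on $BP$-homology. Any map between finite spectra with $v_n$-self-maps commutes with suitable powers of them. Finally, a self-map of a type $n+1$ spectrum $X$ that induces $v_{n+1}^q$ on $BP_*X/I_{n+1}$ is a $v_{n+1}$-self-map.

\section{Two obstructions to $v_2$-self-maps}\label{sec:lower}

Put $a_0=1$. For $p$ odd, put $a_i=p^i+p^{i-1}-1$ when $i\geq1$. For $p=2$, put $a_1=2$ and $a_i=3\cdot2^{i-1}$ when $i\geq2$. Let $\delta_1$ and $\delta_0$ be the connecting homomorphisms for $BP_*/(p,v_1^j)$ and $BP_*/p$.

\begin{thm}[{\cite[Theorem~5.3]{MRW}, \cite{Shi}}]\label{MRW}
Let $a\in\Ext^0(BP_*/(p,v_1^j))$ be congruent to $v_2^m$ modulo $v_1$, and let $p^i$ be the largest power of $p$ dividing $m$.
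\begin{enumerate}
\item We have $j\leq a_i$.
\item If $p=2$, $i\geq3$ and $\delta_0\delta_1(a)$ is divisible by $2$ in $\Ext^2(BP_*)$, then $j\leq a_{i-1}$.
\end{enumerate}
\end{thm}

Part (2) is read off from Shimomura's decomposition of $\Ext^2(BP_*)$ into cyclic groups. The class $\delta_0\delta_1(a)$ is $\beta_{m/j}$ plus beta elements from other summands, and $\beta_{m/j}$ is divisible by $2$ only if $j\leq a_{i-1}$.

For the rest of this section $p=2$. Let $\mathfrak m=(v_1,v_2,\dots)\subset BP_*/2$.

\begin{lem}\label{k<m}
Let $a\in BP_*/(2,v_1^k)$ have degree $6m>0$ and be congruent to $v_2^m$ modulo $v_1$. If $\eta_R(a)\equiv a$ modulo $\mathfrak m^{m+1}$, then $k\leq m$.
\end{lem}

\begin{proof}
Let $\bar a$ be the nonzero part of $a$ of lowest polynomial degree $h$, so that $h\leq m$. We have $\eta_R(v_n)\equiv\sum_{i=1}^nv_it_{n-i}^{2^i}$ modulo $\mathfrak m^2$, and $\bar a$ is invariant under this linear substitution. Suppose that $k>m$. Then the invariance holds in the polynomial ring $\Ft[v_1,v_2,\dots][t_1,t_2,\dots]$. Setting $v_i=0$ for $i\geq2$ gives
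\[\bar a(v_1,v_1t_1^2,v_1t_2^2,\dots)=\bar a(v_1,0,0,\dots).\]
Hence $\bar a=v_1^h$, and so $h=3m$, a contradiction.
\end{proof}

Modulo $2$, the series $[-1](x)=x+v_1x^2+\cdots$ is a strict automorphism of the universal $2$-typical formal group law. Evaluation at it is a ring map $BP_*BP\to BP_*/2$ that equalizes $\eta_L$ and $\eta_R$ and sends $t_1$ to $v_1$.

\begin{thm}\label{lowerY}
Let $Q$ be the least power of $2$ with $Q\geq k$. Then $\per(\Ak)\geq Q$. If $4$ divides $k$, then $\per(M(1,k))\geq Q$.
\end{thm}

\begin{proof}
We may assume that $k\geq2$. The comodule $BP_*Y$ is free over $BP_*/2$ on classes $e_0$ and $e_2$, and the coaction sends $e_2$ to $1\otimes e_2+t_1\otimes e_0$. An element $ae_0+ce_2$ of $BP_*Y$ or of $BP_*Y/v_1^k$ is therefore primitive exactly when
\[\eta_R(c)=c,\qquad\eta_R(a)=a+ct_1.\]
Evaluating at $[-1]$ shows that $v_1c=0$. In particular $v_*e_0=v_1e_0$, and $v_*e_2$ is $v_1e_2$ or $v_1e_2+v_1^2e_0$. Thus $v_*$ is $v_1$ times an automorphism, and $BP_*\Ak=BP_*Y/v_1^k$.

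Suppose that a $v_2$-self-map of periodicity $m$ sends $e_0$ to $ae_0+ce_2$. Since $c$ is primitive and killed by $v_1$, it is either zero or $v_1^{k-1}v_2^l$ with $k+3l=3m$. In the second case $k\geq3$ and $k-1+l\geq m+1$. So $c\in\mathfrak m^{m+1}$ in both cases.

The element $a$ is primitive modulo $v_1^{k-1}$. It is nonzero modulo $v_1$, because the self-map is an isomorphism on $v_2^{-1}BP$-homology. Hence $a\equiv v_2^m$ modulo $v_1$. Let $2^i$ be the largest power of $2$ dividing $m$. Lemma~\ref{k<m} and Theorem~\ref{MRW}(1) give
\[Q/2<k\leq m,\qquad Q/2\leq k-1\leq a_i<2^{i+1}.\]
So $m$ is a multiple of $Q/2$ greater than $Q/2$. The same argument, with $c=0$, applies to $M(1,k)$.
\end{proof}

\begin{thm}\label{lowerM}
Let $Q\geq16$ be a power of $2$, and let $j>\frac34Q$ be divisible by $4$. Then $\per(M(1,j))\geq2Q$.
\end{thm}

\begin{proof}
Restrict a $v_2$-self-map of periodicity $m$ to the bottom cell. This gives a class of order $2$ in $\pi_{6m}M(1,j)$, whose Hurewicz image $a$ is congruent to $v_2^m$ modulo $v_1$. Let $2^i$ be the largest power of $2$ dividing $m$. By Theorem~\ref{MRW}(1), $i\geq4$.

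The boundary $z\in\pi_{6m-2j-1}M$ of this class satisfies $2z=0$. Twice the identity of $M$ is the composite $M\to S^1\xrightarrow{\eta}S^0\to M$. Hence $2z$ is represented in the Adams--Novikov spectral sequence by $\alpha_1b$, where $b\in\Ext^2(BP_*/2)$ is the reduction of $\delta_0\delta_1(a)$. The only class that could hit $\alpha_1b$ is $v_1^{3m-j}$, and this is a permanent cycle because $4$ divides $3m-j$. Therefore
\[\alpha_1b=0\quad\text{in }\Ext^3(BP_*/2).\]

The automorphism $[-1]$ commutes with all isomorphisms of formal group laws. For $L=BP_*/2$ and $L=BP_*/(2,v_1^j)$, it therefore induces ring maps
\[\Ext^*(L)\to H^*(C_2;\Ft)\otimes\Ext^*(L)\]
compatible with $\delta_1$. The coefficient of the generator of $H^1(C_2;\Ft)$ is a derivation $\partial\colon\Ext^s\to\Ext^{s-1}$. On $1$-cocycles it is evaluation at $[-1]$, so $\partial\alpha_1=v_1$.

We claim that $\partial b=0$. We have $b=\delta_1(\beta a)$, where $\beta a$ is represented by $(\eta_R\tilde a-\tilde a)/2$ for a lift $\tilde a\in BP_*/(4,v_1^j)$ of $a$. The automorphism $[-1]$ lifts to the integral strict isomorphism $-[-1](x)$. Evaluation at this isomorphism sends $\eta_R\tilde a$ to $(-1)^{3m}\tilde a=\tilde a$. Thus $\partial(\beta a)=0$, which proves the claim.

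It follows that $v_1b=\partial(\alpha_1b)=0$. Now $v_1^2b$ is the reduction of $\delta_0\delta_1(a')$, where $a'$ is the image of $a$ modulo $v_1^{j-2}$. So $\delta_0\delta_1(a')$ is divisible by $2$, and Theorem~\ref{MRW}(2) gives $j-2\leq3\cdot2^{i-2}$. Since $j$ and $\frac34Q$ are multiples of $4$, we have $j-2>\frac34Q$. Hence $2^i>Q$.
\end{proof}

\section{The universal $q$-th power}\label{sec:universal}

Fix an even integer $d\geq4$. Let $G$ be the free $E_2$-algebra in graded spectra on a class $y$ of dimension $d-1$ and weight $1$. Its underlying spectrum is $\Sigma^\infty_+\Omega^2S^{d+1}$. The part $G(m)$ of weight $m$ is the $m$-th Snaith summand, and it has dimension at most $dm-1$ when $m\geq1$.

The category of $G$-modules is monoidal. Let $U$ be the free $E_1$-algebra in this category on the pointed object $G\to G/y$. It has a James filtration $G=U_0\to U_1\to\cdots$ with
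\[U_r/U_{r-1}=\Sigma^{dr}G,\]
generated by a class $x^r$ of weight $r$. For $1\leq w\leq q$, we take the parts of weight $q$ and put
\[C_w=U(q)/U_{q-w}(q).\]
The integer $q$ is suppressed from the notation. The spectrum $C_w$ is finite of dimension $dq$, and $C_w\to C_1=S^{dq}$ is the pinch map to its single top cell. We denote the attaching map of that cell by
\[\omega_w\colon S^{dq-1}\to U_{q-1}(q)/U_{q-w}(q).\]

\begin{lem}\label{universal}
Let $R^0\leftarrow R^1\leftarrow\cdots$ be an $E_2$-algebra in filtered spectra, and let $x\in\pi_d(R^0/R^1)$. There are compatible maps $C_w\to R^0/R^w$, and for $w=1$ the map is $x^q$.
\end{lem}

\begin{proof}
Repeat the construction in graded filtered spectra. Let $\tilde G$ be the free $E_2$-algebra on $y$, placed in filtration $1$. Let $\tilde U$ be obtained from the cofiber of the image of $y$ in filtration $0$.

After forgetting weights, the boundary of $x$ in $\pi_{d-1}R^1$ defines an $E_2$-map $\tilde G\to R$. The class $x$ provides a nullhomotopy of this boundary in $R^0$, so the map extends to an $E_1$-map $\tilde U\to R$.

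The weight $q$ part of $\tilde U_r/\tilde U_{r-1}$ is $\Sigma^{dr}G(q-r)$, placed in filtration $q-r$. Hence the $w$-th filtration stage of $\tilde U(q)$ is $U_{q-w}(q)$. This gives the maps, and the last assertion follows from multiplicativity.
\end{proof}

Let $J_r\subset\Omega S^{d+1}$ be the $r$-th stage of the James construction on $S^d$, and let $F_r$ be the homotopy fiber of this inclusion. The next lemma is an instance of the relation between $E_1$-quotients and Thom spectra studied in \cite{AB}.

\begin{lem}\label{spaces}
There are compatible equivalences $U_r\simeq\Sigma^\infty_+F_r$.
\end{lem}

\begin{proof}
Send a space over $\Omega S^{d+1}$ to $\Sigma^\infty_+$ of its homotopy fiber. This is a monoidal functor to $G$-modules that preserves colimits. It takes the pointed object $S^d$ to $G/y$. It therefore takes the James filtration of the one to that of the other.
\end{proof}

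In particular $U\simeq S^0$. So the cell $x^q$ is attached to $U_{q-1}$ along the bottom class $y_q\in\pi^s_{dq-1}F_{q-1}$. This class has weight $q$, and $\omega_w$ is its image in $F_{q-1}/F_{q-w}$.

\subsection{The James--Hopf maps}
Let $u$ be a power of $p$. We mark with a prime the objects obtained on replacing $d$ by $du$. Iterating the fibrations of James and Toda \cite{Toda} gives a fibration
\[J_{u-1}\to\Omega S^{d+1}\xrightarrow{\ H\ }\Omega S^{du+1}.\]
Homology shows that the pullback of $J'_r$ along $H$ is the skeleton $J_{(r+1)u-1}$. Taking fibers, we obtain compatible equivalences
\begin{equation}\label{JH1}
F'_r\simeq F_{(r+1)u-1},
\end{equation}
under which $y'_b=y_{bu}$. In particular $F_{u-1}\simeq\Omega^2S^{du+1}$. The loop space $F_0$ acts compatibly on all the $F_r$, and on $F_{u-1}$ it acts through $\Omega H$.

The pullback of $J'_1=S^{du}$ has the form $J_{u-1}\cup(D^{du}\times J_{u-1})$. For $r<u$, its subspace $J_{u-1}\cup(D^{du}\times J_r)$ is the skeleton $J_{u+r}$, again by homology. Taking fibers gives compatible equivalences
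\begin{equation}\label{JH2}
F_{u+r}/F_{u-1}\simeq S^{du}\sma(F_r)_+\qquad(0\leq r<u).
\end{equation}
For $r=u-1$ this stabilizes to the equivalence $U'_1/U'_0=\Sigma^{du}G'$.

\begin{lem}\label{key}
Let $u<q$ be powers of $p$.
\begin{enumerate}
\item The map $\omega_{(p-1)u+1}$ is divisible by $q/u$.
\item The spectrum $C_{u+1}$ is the Moore spectrum $S^{dq-1}\cup_{q/u}e^{dq}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=q/u$. By \eqref{JH1}, the map in (1) is the image of $y'_b$ in $U'_{b-1}/U'_{b-p}$. This image lies in the summand of weight $b$, which is built from the spectra $\Sigma^{du(b-i)}G'(i)$ for $1\leq i<p$. Now $G'(1)$ is a sphere, and $G'(i)$ is contractible for $1<i<p$. So the summand is $S^{dq-1}$. By the Leibniz rule in homology, the degree of $y'_b$ on it is $b$. This proves (1).

The target of $\omega_{u+1}$ is the weight $q$ summand of
\[U_{q-1}/U_{q-u-1}\simeq U'_{b-1}/U'_{b-2}=\Sigma^{d(q-u)}G'.\]
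Below dimension $dq$, the homology of this spectrum is free on two classes, of dimensions $d(q-u)$ and $dq-1$. The first is $x^{q-u}$, which has weight $q-u$. The image of $y_q$ is $b$ times the second, which therefore has weight $q$. Since the weight $q$ summand has dimension less than $dq$, it is $S^{dq-1}$. This proves (2).
\end{proof}

\subsection{Refinements at the prime $2$}
Let $p=2$. Let $Z$ be $Y$ with its self-map $v$, or $M$ with the Adams map, which we also call $v$.

\begin{defn}
A class $\kappa\colon S^t\to K$, with $K$ finite, is \emph{$Z$-admissible} if $\kappa\sma v^{-1}Z$ is split injective.
\end{defn}

Smash products of $Z$-admissible classes are $Z$-admissible. The unit of $M\sma DM$ is $M$-admissible.

\begin{lem}\label{admissible}
The classes $\iota$ and $\tilde\eta$ are $Y$-admissible.
\end{lem}

\begin{proof}
Twice the identity of $Y$ factors through $\eta\sma1\colon\Sigma C\eta\to C\eta$ followed by the inclusion $C\eta\to Y$. Since $\pi_1C\eta=0$ and $\pi_3C\eta$ is generated by $\nu$, it factors through $\nu$ on the bottom cell of $Y$. The restriction of $v$ to the bottom cell lifts to $M$, because $\pi_2M\to\pi_2Y$ is onto. As $\pi_5M=0$, we conclude that $2v=0$. Hence $\iota\sma v^{-1}Y$ has a retraction $r$.

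In $K(1)$-homology, $\tilde\eta$ has Hurewicz image $v_1\iota$. So $r\circ(\tilde\eta\sma1)$ is a $K(1)$-equivalence. It is an equivalence because $v^{-1}Y$ is $K(1)$-local \cite{Mah81}.
\end{proof}

We need the following theorem of Mahowald. It does not depend on $d$, because the spectra $G(u)$ are suspensions of Brown--Gitler spectra \cite{BrP}.

\begin{thm}[\cite{Mah77}; see also \cite{HK}]\label{mahowald}
For every power $u$ of $2$, there is a class $\gamma_u\in\pi_{du}G(u)$ that projects to $\eta$ on the top cell $S^{du-1}$.
\end{thm}

Consider the map $\Omega H\colon F_0\to F_{u-1}$, where $\Sigma^\infty_+F_{u-1}=G'$. In mod $2$ homology it has the well-known effect of sending the top class of $G(2^iu)$ to that of $G'(2^i)$. The summands $G'(2)$ and $G'(3)$ are suspensions of $M$, whose bottom cells are the Pontryagin powers $y_u^2$ and $y_u^3$. By cellular approximation, the images of $\gamma_u$ and $\gamma_{2u}$ in $\pi_*G'$ are
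\begin{equation}\label{images}
y_u\eta\qquad\text{and}\qquad\gamma:=y_u\theta+\tilde\eta.
\end{equation}
Here $\theta\in\pi_*S^0$, and $\tilde\eta$ is regarded as a class in $G'(2)$.

\begin{lem}\label{half}
Let $\kappa$ be the unit of $M\sma DM$. For every power $q\geq2$ of $2$, we have $\omega_{q/2}\sma\kappa=0$.
\end{lem}

\begin{proof}
Put $u=q/2$. By the proof of Lemma~\ref{key}, the image of $y_q$ in $F_{2u-1}/F_{u-1}=S^{du}\sma(F_{u-1})_+$ is $2y_u$. By \eqref{JH2}, $\omega_u$ is the image of this class in $S^{du}\sma F_{u-1}/F_0$. Now $2\kappa$ is a multiple of $\eta$, and $y_u\eta$ comes from $F_0$ by \eqref{images}.
\end{proof}

The recursion in the next proof is modelled on the $K(1)$-homology of $\Omega^2S^{d+1}$, computed by Yamaguchi \cite{Yam}, although we do not use that computation.

\begin{lem}\label{third}
For every power $u$ of $4$ there is a $Y$-admissible class $\kappa\in\pi_*K$, independent of $d$, such that $y_u\sma\kappa$ lifts to $\Sigma^\infty_+F_{(u-1)/3}\sma K$.
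\end{lem}

\begin{proof}
There is nothing to prove for $u=1$. Suppose that $\kappa$ works for $u$, and put $r=(u-1)/3$. We must lift $y_{4u}$ to $F_{u+r}$.

Put $\iota_2=\iota\sma\iota\in\pi_0(M\sma M)$. Since $Sq^2$ is nonzero on $M\sma M$, we have $\eta\iota_2=0$. Hence
\[\tilde\eta\sma\iota_2=\iota\sma\lambda\]
for some $\lambda\in\pi_2(M\sma M)$. The left side is $Y$-admissible and factors through $\lambda$, so $\lambda$ is $Y$-admissible.

Call a class in $\pi_*(G'\sma L)$, for any finite $L$, \emph{liftable} if it comes from $\Sigma^\infty_+F_r\sma L$. Liftable classes are closed under sums, under smashing with homotopy classes, and under Pontryagin multiplication by classes that come from $F_0$. We suppress permutations of smash factors. By \eqref{images}, the class
\[\gamma\sma\iota_2=y_u\sma\theta\iota_2+y_u^2\sma\lambda\]
comes from $F_0$. Since $y_u\sma\kappa$ is liftable, it follows that $y_u^2\sma\lambda\sma\kappa$ is liftable. Multiplying $y_u\sma\lambda\sma\kappa$ by $\gamma\sma\iota_2$ gives the liftable class
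\[y_u^2\sma\theta\iota_2\sma\lambda\sma\kappa+y_u^3\sma\lambda\sma\lambda\sma\kappa.\]
Therefore $y_u^3\sma\lambda\sma\lambda\sma\kappa$ is liftable.

By Lemma~\ref{key}, $y_{4u}\sma\iota=y'_4\sma\iota$ lifts to a class $z\in\pi_{4du-1}(U'_1(4)\sma M)$. The image of $z$ in $U'_1/U'_0\sma M$ lies in
\[\pi_{4du-1}(\Sigma^{du}G'(3)\sma M)\cong\pi_2(M\sma M).\]
Its component on the top cell of $G'(3)$ lies in $\pi_1M=\{0,\eta\iota\}$, and so vanishes after smashing with $\iota$. Thus the image of $z\sma\iota$ is $y_u^3\sma\mu$ for some $\mu\in\pi_2(M\sma M)$.

The image of $z\sma\iota\sma\lambda\sma\lambda\sma\kappa$ is therefore liftable. By \eqref{JH2}, this class vanishes in $F_{2u-1}/F_{u+r}$. So $\iota_2\sma\lambda\sma\lambda\sma\kappa$ works for $4u$.
\end{proof}

\begin{cor}\label{twothirds}
For every power $b$ of $4$ there is a $Y$-admissible class $\kappa$ such that, for every power $q\geq b$ of $2$,
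\[\omega_w\sma\kappa=0\qquad\text{for }\ w=\tfrac23\big(1-\tfrac1b\big)q+1.\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{third} to $y'_b$, with $d$ replaced by $dq/b$. By \eqref{JH1}, $y'_b=y_q$ and $F'_{(b-1)/3}=F_{q-w}$.
\end{proof}

\section{A map to a generalized Moore spectrum}\label{sec:map}

Let $p$ be any prime, let $n\geq1$, and from now on take $d=|v_{n+1}|$. Let $W$ be a generalized Moore spectrum with
\[BP_*W=BP_*/(p^{i_0},v_1^{i_1},\dots,v_{n-1}^{i_{n-1}}),\]
and let $V$ be a self-map of $W$ inducing $v_n^N$. Write $W_j$ for the cofiber of $V^j$. This section proves the following.

\begin{prop}\label{approx}
Fix $e\geq1$ and $\delta>0$, and let $q$ be a sufficiently large power of $p$. Suppose that $\delta q\leq w'\leq w\leq q$, that $j\geq e$, and that $Nj\leq w-\delta q$. Then there is a map $g\colon C_w\to W_j$ with the following properties.
\begin{enumerate}
\item The composite $C_w\to W_j\to BP\sma W_j$ is the pinch map followed by a class $\phi\in BP_{dq}W_j$ with $\phi\equiv v_{n+1}^q$ modulo $I_{n+1}$.
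\item The composite $C_w\to W_j\to W_e$ factors through $C_w\to C_{w'}$.
\end{enumerate}
\end{prop}

We first recall some formal facts; see \cite[Section~2]{Mat}. Let $B$ be an algebra in a stable symmetric monoidal $\infty$-category, and let $I$ be the fiber of $\one\to B$. An object $L$ has \emph{$B$-exponent at most $l$} if $I^l\otimes L\to L$ is null, where $I^l=I^{\otimes l}$. Modules over $B$ have exponent at most $1$, and exponents are subadditive in cofiber sequences. If $L$ has exponent at most $l$, then every composite $I^l\otimes L'\to L'\to L$ is null. Consequently:
\begin{enumerate}
\item[(E1)] every map $\one\to L$ extends over $\one/I^l$;
\item[(E2)] two maps $\one/I^h\to L$ that agree on $\one$ become equal on $\one/I^{h+l}$.
\end{enumerate}
We also have $\one/I^l\simeq\Tot_{l-1}B^\bullet$, where $B^\bullet=B^{\otimes(\bullet+1)}$.

The following strong form of the nilpotence theorem is due to Hopkins and Smith.

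\begin{thm}[{see \cite[Section~4]{Mat}, \cite[Appendix~B]{BHS}}]\label{curve}
The $BP$-exponent of $\tau_{\leq m}S^0$ is $o(m)$.
\end{thm}

Let $\Syn$ be the category of $BP$-synthetic spectra, with its functor $\nu$ from spectra. We use the following facts from \cite[Section~4]{Pst}.
\begin{enumerate}
\item[(S1)] $\Syn$ is stable and presentably symmetric monoidal. It has a compatible $t$-structure whose heart is the category of graded $BP_*BP$-comodules.
\item[(S2)] The functor $\nu$ preserves the cofiber sequences that are short exact in $BP$-homology, and $\nu\Sigma^tZ=\nu S^t\otimes\nu Z$. The object $T=\Sigma\nu S^{-1}$ is invertible and has a map $\tau\colon T\to\one$. For $s\geq0$ we have $\tau_{\geq s}\nu Z=T^s\otimes\nu Z$, and $\tau_{\leq0}\nu Z=BP_*Z$.
\item[(S3)] Let $\Phi^m$ be the mapping spectrum functor $\map(T^{-m},-)$. Inverting $\tau$ gives natural maps $\Phi^{m+1}\nu Z\to\Phi^m\nu Z\to Z$. If $Z$ is a $BP$-module, then $\Phi^m\nu Z=\tau_{\geq m}Z$.
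\end{enumerate}
The objects $T^m$ form the Whitehead tower of the commutative algebra $\one[\tau^{-1}]$. Hence $m\mapsto T^m$ is symmetric monoidal, and the exact functor $\bigoplus_m\Phi^m$ is lax symmetric monoidal.

\begin{lem}\label{descend}
There are integers $s=s(m)=o(m)$ and maps
\[\rho\colon\Phi^m(\tau_{<s}\nu Z)\to\tau_{\leq m}Z,\]
natural in the connective spectrum $Z$, whose composite with the Hurewicz map is
\[\Phi^m(\tau_{<s}\nu Z)\to\Phi^m(BP_*Z)\to\Sigma^mH(BP_mZ)\to\tau_{\leq m}(BP\sma Z).\]
\end{lem}

\begin{proof}
Let $\bar I$ be the fiber of $S^0\to BP$, and put $Z_i=\bar I^i\sma Z$. Let $s-1$ be the $BP$-exponent of $\tau_{\leq m}S^0$. By (E1), the unit extends to a map $S^0/\bar I^{s-1}\to\tau_{\leq m}S^0$. Let $r$ be the resulting map on $S^0/\bar I^s$. By (E2), the composite of $r$ with $\tau_{\leq m}S^0\to\tau_{\leq m}BP$ is induced by the projection $S^0/\bar I^s\to BP$.

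The sequences $Z_i\to BP\sma Z_i\to\Sigma Z_{i+1}$ are short exact in $BP$-homology. They give fiber sequences
\[\Phi^{t-1}\nu Z_{i+1}\to\Phi^t\nu Z_i\to\tau_{\geq t}(BP\sma Z_i).\]
So the cofiber $P^t$ of $\Phi^{t-s}\nu Z_s\to\Phi^t\nu Z$ is $(t-s+1)$-connective. It maps compatibly to $Z/Z_s$ and to $\tau_{\geq t}(BP\sma Z)$. Since $P^{m+s}$ is $(m+1)$-connective, the map $P^m\to\tau_{\leq m}(Z/Z_s)$ factors uniquely through $P^m/P^{m+s}$. The composite
\[\Phi^m(\tau_{<s}\nu Z)=\Phi^m\nu Z/\Phi^{m+s}\nu Z\to P^m/P^{m+s}\to\tau_{\leq m}(Z/Z_s)\xrightarrow{r}\tau_{\leq m}Z\]
has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
Put $m=dq$ and $s=s(m)$, so that $s=o(q)$. The comodule $B=BP_*/I_{n+1}$ is a commutative algebra in the heart, and hence in $\Syn$. Let $I$ be the fiber of $\one\to B$.

\smallskip\noindent\emph{Step 1: a filtered ring.}
The objects $\Tot(\tau_{\geq h}B^\bullet)$, for $h\geq0$, form a filtered commutative algebra in $\Syn$. This is the d\'ecalage construction, used for $MU$ in \cite{GIKR}. Since $B$ is a quotient of $BP_*$, the cosimplicial object $\tau_{\leq0}B^\bullet$ is constant. So the zeroth graded piece is $B$.

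The class $v_{n+1}$ is primitive in $B$, and so defines an element of $\pi_d\Phi^dB$. Apply $\bigoplus_t\Phi^t$ to the filtered algebra, use Lemma~\ref{universal} with $x=v_{n+1}$, and project to the summand $t=m$. We obtain compatible maps
\begin{equation}\label{Cmap}
C_h\to\Phi^m\Tot(\tau_{<h}B^\bullet)\qquad(1\leq h\leq q),
\end{equation}
and for $h=1$ the map is $v_{n+1}^q$.

\smallskip\noindent\emph{Step 2: an exponent bound.}
Put $c=i_0+\cdots+i_{n-1}$, and fix $b$ with $c/(Nb)<\delta/2$. For $b'\leq b$, the comodule $BP_*W_{b'}$ is killed by the ideal $I_{n+1}^{Nb+c}$. It therefore has $B$-exponent at most $Nb+c$.

By (S2), $\nu W_j$ has a filtration with $\lceil j/b\rceil$ layers, each a twist of some $\nu W_{b'}$. The object $\one/\tau^s$ has a filtration with $s$ layers, each a twist of $\one/\tau$. The tensor product filtration on $\tau_{<s}\nu W_j=\nu W_j\otimes\one/\tau^s$ has fewer than $\lceil j/b\rceil+s$ layers, and each is a sum of twists of comodules $BP_*W_{b'}$. So $\tau_{<s}\nu W_j$ has $B$-exponent at most
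\[l=(\lceil j/b\rceil+s)(Nb+c)\leq Nj+\delta q/2+o(q).\]
Similarly, $\tau_{<s}\nu W_e$ has exponent at most $l'=(\lceil e/b\rceil+s)(Nb+c)=o(q)$. For large $q$ we thus have
\[w\geq l+l'+s,\qquad w'\geq l'+s.\]

\smallskip\noindent\emph{Step 3: the map.}
The object $\Tot_{h-1}(\tau_{\geq t}B^\bullet)$ is $(t-h+1)$-connective. So if $t\geq h+s$, the map
\[\one/I^h=\Tot_{h-1}B^\bullet\to\Tot_{h-1}(\tau_{<t}B^\bullet)\]
is an equivalence after applying $\tau_{<s}$. This gives the left square in the diagram
\[\xymatrix{
\Tot(\tau_{<w}B^\bullet)\ar[r]\ar[d]&\tau_{<s}(\one/I^{l+l'})\ar[r]\ar[d]&\tau_{<s}\nu W_j\ar[d]\\
\Tot(\tau_{<w'}B^\bullet)\ar[r]&\tau_{<s}(\one/I^{l'})\ar[r]&\tau_{<s}\nu W_e.
}\]
For the right square, use (E1) to extend the bottom cells of $\tau_{<s}\nu W_j$ and $\tau_{<s}\nu W_e$ over $\one/I^l$ and $\one/I^{l'}$. The square commutes by (E2). Also by (E2), the top row followed by $\tau_{<s}\nu W_j\to B$ is the projection to $\Tot(\tau_{<1}B^\bullet)=B$.

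Apply $\Phi^m$ and compose with \eqref{Cmap} and $\rho$. We get compatible maps $C_w\to\tau_{\leq m}W_j$ and $C_{w'}\to\tau_{\leq m}W_e$. Their sources have dimension $m$, so they lift uniquely to $W_j$ and $W_e$. This defines $g$ and proves (2).

By Lemma~\ref{descend}, the composite $C_w\to BP\sma W_j$ is given by a class in $H^m(C_w;BP_mW_j)$. Its reduction in $H^m(C_w;B_m)$ is $v_{n+1}^q$ on the top cell. The functor $H^m(C_w;-)$ is right exact, and all its classes are supported on the top cell. This proves (1).
\end{proof}

\section{The cofibers admit $q$-periodic self-maps}\label{sec:exist}

Let $Z$ be finite of type $n\geq1$, with a $v_n$-self-map $f$ of periodicity $i$. Let $Z_\bullet$ be the tower with $Z_r=\Sigma^{r|f|}Z$ and structure maps $f$, and put $X_k=Z_0/Z_k=Z/f^k$. The structure maps define a self-map of the tower, and hence a self-map $\bar f$ of $X_k$. Its $k$-th power is the null map $Z_k/Z_{2k}\to Z_0/Z_k$.

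A map of towers consists of maps at each level, together with homotopies for the squares between consecutive levels. If the maps at each level are null, it is specified by the resulting maps from the suspension of level $r+1$ of the source to level $r$ of the target. In particular, a composite of two levelwise null maps is null.

\begin{lem}\label{module}
One can choose $W$ and $V$ as in Section~\ref{sec:map}, with $i$ dividing $N$, so that the following hold for all $k$ and $j$.
\begin{enumerate}
\item The bottom cell inclusion $X_k\to X_k\sma W$ has a retraction.
\item $1\sma V\simeq\bar f^{N/i}\sma1$ on $X_k\sma W$.
\item $1\sma V^j$ is null on $W_j\sma W$.
\item If $Nj\geq ik$, the bottom cell inclusion $X_k\to X_k\sma W_j$ has a retraction $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
We build $W$ one height at a time, starting from $S^0$. Let $W'$ be a generalized Moore spectrum of type $h<n$, with a self-map $V'$ inducing a power of $v_h$. Some power $1\sma(V')^c$ is null on $Z\sma W'$. Then $1\sma(V')^{2c}$ is null on every $X_k\sma W'$, and we pass to the cofiber of $(V')^{2c}$. This gives (1).

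Choose $V$ so that $1\sma V\simeq f^{N/i}\sma1$ on $Z\sma W$. Both maps are self-maps of the tower $Z_\bullet\sma W$. They commute, and their difference is levelwise null, so it has square zero. The difference is also killed by a power of $p$. By the binomial theorem, a suitable $p$-power of the one map is homotopic to the same power of the other, as a map of towers. Replacing $V$ by this power gives (2).

Now apply the same argument with $(W,V)$ in place of $(Z,f)$. For some $c$ and all $j$, the map $1\sma V^{cj}$ on $(W/V^{cj})\sma W$ is homotopic to $\bar V^{cj}\sma1$, which is null. Replacing $V$ by $V^c$ gives (3) and preserves (2).

Finally, if $Nj\geq ik$, then $1\sma V^j$ is null on $X_k\sma W$ by (2). Together with (1), this gives (4).
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Main Theorem~\ref{mainZ}]
Put $w=(p-1)q/p^a+1$ and $j=\lceil ik/N\rceil$. For large $q$ we have $Nj\leq w-\epsilon q/2$. So Proposition~\ref{approx}, with $e=1$ and $w'=w$, provides a map $g\colon C_w\to W_j$.

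By Lemma~\ref{key}(1), $\omega_w$ is divisible by $p^a$. Hence the pinch map $X_k\sma C_w\to\Sigma^{dq}X_k$ has a section $\sigma$. The composite
\[\Sigma^{dq}X_k\xrightarrow{\ \sigma\ }X_k\sma C_w\xrightarrow{1\sma g}X_k\sma W_j\xrightarrow{\ \mu\ }X_k\]
acts on $BP$-homology as multiplication by a lift of $\phi$ to $BP_*$. It is therefore a $v_{n+1}$-self-map of periodicity $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{odd}]
Let $Z=S/p$, with the Adams map. Multiplication by $p$ on $Z_\bullet$ is levelwise null. It is null because $[\Sigma^{2p-1}Z,Z]=0$. So Main Theorem~\ref{mainZ} applies with $a=1$, and gives a self-map of periodicity $p^r$. Since $k>a_{r-1}$, Theorem~\ref{MRW}(1) shows that every periodicity is divisible by $p^r$.
\end{proof}

\subsection{The cases $Z=Y$ and $Z=M$}
Let $p=2$, $n=1$ and $d=6$. Let $Z$ be $Y$ or $M$ and take $f=v$, so that $i=1$ or $i=4$. The identity of $Z$ is killed by $4$, and that of $X_k$ is killed by $16$.

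\begin{lem}\label{uniform}
Let $\kappa$ be $Z$-admissible. There is an integer $E$ with the following property. If $\omega$ is a homotopy class of any spectrum with $\omega\sma\kappa=0$, then $\omega\sma\bar v^E=0$ on $X_k$ for all $k$.
\end{lem}

\begin{proof}
We omit suspensions. Let $\psi\colon L\to S^t$ be the fiber of $\kappa$. The class $\omega$ factors through $1\sma\psi$, so it suffices to find $E$ with $\psi\sma\bar v^E=0$ for all $k$.

By admissibility and the finiteness of $L\sma Z$, there is a $c$ with $\psi\sma v^c=0$ on $L\sma Z$. So $\psi\sma v^c$ is a levelwise null map of towers. It follows that $\psi\sma\bar v^c$ factors as
\[L\sma X_k\to L\sma Z\xrightarrow{\ h\ }Z\to X_k,\qquad h=\sum_{r=0}^{k-1}v^r\circ h_r\circ(1\sma v^{k-1-r}).\]
Here the $h_r$ lie in a single finite group of maps $L\sma Z\to Z$, independent of $r$ and $k$.

Choose $b$ such that $v^b$ commutes with every element of this group. In each term of $h$, all but fewer than $b$ of the factors $1\sma v$ can be moved to the left of $h_r$. Hence $v^b\circ h$ has the form $v^k\circ h'$, which vanishes in $X_k$. We may take $E=b+c$.
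\end{proof}

\begin{prop}\label{criterion}
Let $\kappa$ be $Z$-admissible, and let $\vartheta>\frac14$. Suppose that for every large power $q$ of $2$ there is a $w$ with $\vartheta q\leq w\leq q$ and $\omega_w\sma\kappa=0$. Then for every $\epsilon>0$ and every sufficiently large power $q$ of $2$, the spectrum $X_k$ has a $v_2$-self-map of periodicity $q$ whenever $ik\leq(\vartheta-\epsilon)q$.
\end{prop}

\begin{proof}
Take $E$ from Lemma~\ref{uniform}, enlarged so that $iE=Ne$ for some $e\geq1$. Choose $c$ such that $v_1^c$ acts as zero on the $BP$-module $BP\sma W_e$. Main Theorem~\ref{mainZ} covers any bounded set of values of $k$, so we may assume that $ik>c$. Put $X=X_k$ and $j=\lceil ik/N\rceil$.

For large $q$, Proposition~\ref{approx} with $w'=q/64+1$ provides a map $g\colon C_w\to W_{j+e}$. Lemma~\ref{uniform} provides a map
\[\sigma\colon\Sigma^{6q+2Ne}X\to X\sma C_w\]
whose composite with the pinch map is $\bar v^E$. We will divide $(1\sma g)\sigma$ by $\bar v^E$, using the cofiber sequence
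\begin{equation}\label{cofiber}
\Sigma^{2Ne}W_j\to W_{j+e}\to W_e.
\end{equation}

The map $C_w\to W_e$ factors through $C_{q/4+1}\to C_{q/64+1}$. By Lemma~\ref{key}(2), this is a map of Moore spectra of degree $16$ on the bottom cell. After smashing with $X$, it therefore factors through the pinch map. So the image of $(1\sma g)\sigma$ in $X\sma W_e$ has the form $\chi\circ\bar v^E$, for some $\chi\colon\Sigma^{6q}X\to X\sma W_e$. By Lemma~\ref{module}(2) and (3),
\[(\chi\circ\bar v^E)\sma1_W\simeq\chi\sma V^e\simeq0.\]
By Lemma~\ref{module}(1), it follows that $\chi\circ\bar v^E$ is null. Thus $(1\sma g)\sigma$ lifts along \eqref{cofiber} to a map
\[z\colon\Sigma^{6q}X\to X\sma W_j.\]

We claim that $\mu z$ is a $v_2$-self-map. Lift $\phi$ to $BP_*$ and let $\xi\in BP_*X$. Compare $z_*\xi$ with the class $\phi\xi$ on the bottom cell of $W_j$. By Proposition~\ref{approx}(1) and Lemma~\ref{module}(2), both map to $\phi\,\bar v^E_*\xi$ on the bottom cell of $W_{j+e}$. Their difference therefore comes from $BP_*(X\sma W_e)$, and is killed by $v_1^c$.

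Hence $(\mu z)_*\xi-\phi\xi$ is killed by $v_1^c$. Since $BP_*X$ is free over $BP_*/(2,v_1^{ik})$ and $ik>c$, this element is divisible by $v_1$. So $\mu z$ induces $v_2^q$ on $BP_*X/I_2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mainY}]
The lower bound is Theorem~\ref{lowerY}. By Corollary~\ref{twothirds}, Proposition~\ref{criterion} applies to $Y$ with $\vartheta$ arbitrarily close to $\frac23$. So for every large power $q$ of $2$, the spectrum $\Ak$ has a $v_2$-self-map of periodicity $q$ whenever $k\leq(\frac23-\epsilon)q$. Taking $q=Q$ gives the equality. Taking $q=2Q$ and $\epsilon=\frac16$ gives the general upper bound.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mainM}]
By Lemma~\ref{half}, Proposition~\ref{criterion} applies to $M$ with $\vartheta=\frac12$. Taking $q=2Q$ gives the upper bound. The lower bounds are Theorems~\ref{lowerY} and~\ref{lowerM}.
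\end{proof}

\begin{thebibliography}{BHHM}

\bibitem[AB]{AB} O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019).

\bibitem[BHHM]{BHHM} M.~Behrens, M.~Hill, M.~J.~Hopkins and M.~Mahowald, \emph{On the existence of a $v_2^{32}$-self map on $M(1,4)$ at the prime $2$}, Homology Homotopy Appl. 10 (2008).

\bibitem[BMQ]{BMQ} M.~Behrens, M.~Mahowald and J.~D.~Quigley, \emph{The $2$-primary Hurewicz image of tmf}, Geom. Topol. 27 (2023).

\bibitem[BP]{BP} M.~Behrens and S.~Pemmaraju, \emph{On the existence of the self map $v_2^9$ on the Smith--Toda complex $V(1)$ at the prime $3$}, arXiv:math/0303223.

\bibitem[BS]{BS} E.~Belmont and K.~Shimomura, \emph{Beta families arising from a $v_2^9$ self map on $S/(3,v_1^8)$}, arXiv:2109.01059.

\bibitem[BE]{BE} P.~Bhattacharya and P.~Egger, \emph{A class of $2$-local finite spectra which admit a $v_2^1$-self-map}, Adv. Math. 360 (2020).

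\bibitem[BEM]{BEM} P.~Bhattacharya, P.~Egger and M.~Mahowald, \emph{On the periodic $v_2$-self-map of $A_1$}, Algebr. Geom. Topol. 17 (2017); arXiv:1406.3297.

\bibitem[BrP]{BrP} E.~H.~Brown and F.~P.~Peterson, \emph{On the stable decomposition of $\Omega^2S^{r+2}$}, Trans. Amer. Math. Soc. 243 (1978).

\bibitem[BHS]{BHS} R.~Burklund, J.~Hahn and A.~Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023).

\bibitem[DM]{DM} D.~M.~Davis and M.~Mahowald, \emph{$v_1$- and $v_2$-periodicity in stable homotopy theory}, Amer. J. Math. 103 (1981).

\bibitem[DHS]{DHS} E.~S.~Devinatz, M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. 128 (1988).

\bibitem[GIKR]{GIKR} B.~Gheorghe, D.~C.~Isaksen, A.~Krause and N.~Ricka, \emph{$\mathbb C$-motivic modular forms}, J. Eur. Math. Soc. 24 (2022).

\bibitem[HS]{HS} M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).

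\bibitem[HK]{HK} D.~J.~Hunter and N.~J.~Kuhn, \emph{Mahowaldean families of elements in stable homotopy groups revisited}, Math. Proc. Cambridge Philos. Soc. 127 (1999).

\bibitem[Mah77]{Mah77} M.~Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology 16 (1977).

\bibitem[Mah81]{Mah81} M.~Mahowald, \emph{$bo$-resolutions}, Pacific J. Math. 92 (1981).

\bibitem[Mat]{Mat} A.~Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem[MRW]{MRW} H.~R.~Miller, D.~C.~Ravenel and W.~S.~Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. 106 (1977).

\bibitem[Oka]{Oka} S.~Oka, \emph{Small ring spectra and $p$-rank of the stable homotopy of spheres}, Contemp. Math. 19 (1983).

\bibitem[Pst]{Pst} P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem[Shi]{Shi} K.~Shimomura, \emph{Novikov's $\mathrm{Ext}^2$ at the prime $2$}, Hiroshima Math. J. 11 (1981).

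\bibitem[Tod]{Toda} H.~Toda, \emph{On the double suspension $E^2$}, J. Inst. Polytech. Osaka City Univ. Ser. A 7 (1956).

\bibitem[Yam]{Yam} A.~Yamaguchi, \emph{Morava $K$-theory of double loop spaces of spheres}, Math. Z. 199 (1988).

\end{thebibliography}

\end{document}
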